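\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\s}{\infty}
\newcommand{\dd}[1]{(\!(#1)\!)}
\newcommand{\Cat}{\mathbf{Cat}_{\infty}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cosp}{Cosp}
\DeclareMathOperator{\Spa}{Span}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coeq}{coeq}
\DeclareMathOperator{\ev}{ev}
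\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\textbf{Brane actions of modular $\infty$-operads}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
To\"en showed that an $\s$-operad $\OO$ with $\OO(0)\simeq\OO(1)\simeq *$ acts laxly on $\OO(2)$ by cospans. We construct this brane action for every modular $\s$-operad in an $\s$-topos, with no assumption on its colours or on its operations of small arity. The construction also covers arbitrary coloured operads, cyclic operads, dioperads and wheeled properads. We characterise the action by a universal property, and we give a necessary and sufficient condition for it to be non-lax, which corrects the range of arities in the original statement. We deduce operations in all genera on derived categories of spaces of branes. As an application, we prove that a non-lax brane action stays non-lax on the derived modular envelope. This gives a Birman-type fibre sequence for the envelope of every cyclic operad of configuration type.
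\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\OO$ be an $\s$-operad with $\OO(0)\simeq\OO(1)\simeq *$. Inserting the nullary operation in the last input defines a map $\OO(n+1)\to\OO(n)$. Its fibre over an operation $x$ is the \emph{space of extensions} of $x$, and it receives $n+1$ maps from $\OO(2)$. To\"en \cite{to} discovered that these cospans form a lax action of $\OO$ on $\OO(2)$, the \emph{brane action}. He says that $\OO$ is \emph{of configuration type} when the action is not merely lax. By mapping the cospans into a stack $X$, he obtains operations on the derived category of the space of branes $\Map(\OO(2),X)$.

Spheres with holes and pointed rational curves, which motivate the construction, are the genus zero parts of \emph{modular} operads. In a modular operad no leg is singled out as an output, and two legs of the same operation can be glued together. The extension of the brane action to this setting was proposed in the introduction of \cite{to}, and was left open in \cite[Rem.~1.2.1]{mr} and in the introduction of \cite{po}. We solve the following three problems.

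\begin{enumerate}
\item Construct the brane action of an arbitrary modular $\s$-operad.
\item Characterise it among all actions by cospans, and decide when it is non-lax.
\item Produce non-lax brane actions in all genera from those in genus zero.
\end{enumerate}

\begin{center}\textbf{Cospans and modular $\s$-operads}\end{center}

Let $\T$ be an $\s$-topos. A modular $\s$-operad $\OO$ in $\T$ is a Segal presheaf on the category of graphs of \cite{hry}. It has an object $\OO(\eta)$ of colours, and objects $\OO\dd{n}$ of operations with $n$ legs. We call the operations with one leg \emph{caps}. For an ordinary operad these are the nullary operations. Fix any family of caps, that is, any morphism $P\to\OO\dd{1}$. Closing the last leg with a cap gives a morphism
$$\OO\dd{n+1}\times_{\OO(\eta)}P\longrightarrow\OO\dd{n}.$$
For a family of operations $x:Y\to\OO\dd{n}$, we denote by $\Ext(x)\in\T/Y$ the pull-back of this morphism. For a colour $e$ we put $S_e=\Ext(id_e)$.

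The target of the action is a categorical modular $\s$-operad $\Cosp$. Over $Y\in\T$, its colours are the objects of $\T/Y$, and its operations are the cospans $S_1\sqcup\dots\sqcup S_n\to F$. They are composed by gluing. A lax morphism is called \emph{normal} if it preserves identity operations.

\begin{thm}{(See \ref{t1})}\label{ti1}
Let $\OO$ be any modular $\s$-operad in $\T$, and $P\to\OO\dd{1}$ any morphism.
\begin{enumerate}
\item There is a normal lax morphism $ad_P:\OO\to\Cosp$ which sends a colour $e$ to $S_e$, and an operation $x$ with colours $e_1,\dots,e_n$ to the cospan
$$S_{e_1}\sqcup\dots\sqcup S_{e_n}\longrightarrow\Ext(x)$$
given by composition in $\OO$.
\item This action is free on $P$. Let $a:\OO\to\Cosp$ be a normal lax morphism, and let $a\dd{1}\to\OO\dd{1}$ be the family of apexes of the cospans it attaches to caps. Then
$$\Map(ad_P,a)\simeq\Map_{/\OO\dd{1}}(P,a\dd{1}).$$
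\item The action is non-lax if and only if the maps
$$\Ext(x)\sqcup_{S_e}\Ext(y)\to\Ext(x\circ_e y),\qquad \coeq\big(S_e\rightrightarrows\Ext(x)\big)\to\Ext(\xi_e x)$$
are equivalences for all gluings $x\circ_e y$ of two operations and all self-gluings $\xi_e x$.
\end{enumerate}
The same statements hold for arbitrary coloured operads, cyclic operads, dioperads and wheeled properads in $\T$, and for their genus graded versions.
\end{thm}

For an operad with $\OO(0)\simeq\OO(1)\simeq *$ and $P=*$, the cospans are those of \cite[Thm.~0.1]{to}. Condition (3) is then To\"en's cartesian square, with one difference. It includes composition with the nullary operation, whereas \cite{to} only asks for arities $n,m\geq2$. We show by a counterexample that the nullary case cannot be omitted (Proposition \ref{pex}). The little discs operads do satisfy it. The theorem also applies to the modular operad of stable curves of all genera, where $\Ext(x)$ is the curve $x$ itself.

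The proof rests on a combinatorial observation. Given a graph $G$ and a connected subgraph $K$, collapse $K$ to a vertex and attach a cap there. If $K$ is a single edge, collapsing means subdividing it. This operation is a functor of the pair $(G,K)$ on an ordinary category, and evaluating $\OO$ on it produces the brane action with all its coherences.

\begin{center}\textbf{Brane operations in all genera}\end{center}

Let $\D$ be a functor from $\T^{op}$ to symmetric monoidal $\s$-categories. Let $\EE$ be a class of morphisms whose push-forwards satisfy base change and the projection formula (see \S4). Since a modular operad does not separate inputs from outputs, we describe its operations by integral kernels. These form a categorical modular $\s$-operad $\Ker_{\D}$, whose operations are the objects of the categories $\D(Z_1\times_Y\dots\times_YZ_n)$, composed by convolution.

\begin{cor}{(See \ref{c1})}
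Let $X\in\T$ be such that all the morphisms $\Map_Y(\Ext(x),X)\to Y$ belong to $\EE$. There is a normal lax morphism $B:\OO\to\Ker_{\D}$ which sends a colour $e$ to the space of branes $\Map_Y(S_e,X)$, and an operation $x$ to the push-forward of the unit of $\D(\Map_Y(\Ext(x),X))$. It is non-lax if the maps in Theorem \ref{ti1}(3) become equivalences after mapping into $X$.
\end{cor}

\begin{center}\textbf{A consequence: modular envelopes}\end{center}

An operad or a cyclic operad freely generates a modular $\s$-operad, its \emph{derived modular envelope}. The envelope is a colimit and the spaces of extensions are fibres, so they are not easy to compute directly. The universal property in Theorem \ref{ti1} determines them.

\begin{thm}{(See \ref{t2})}\label{ti2}
Let $\OO$ be any of the structures in Theorem \ref{ti1}, and suppose that $ad_P$ is non-lax. Then the brane action of its modular envelope $\MM$, for the same $P$, is non-lax. If an operation $x$ of $\MM$ is obtained by gluing operations $x_v$ of $\OO$ along a graph $G$, then $\Ext_{\MM}(x)$ is obtained by gluing the objects $\Ext_{\OO}(x_v)$ along the objects $S_e$ attached to the inner edges of $G$.
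\end{thm}

For the commutative operad, the fibre of the map which forgets a leg is therefore the graph $G$. For the associative operad, it is the boundary of the surface obtained by thickening $G$, with the ends of the legs removed.

\begin{center}\textbf{Relations to earlier work}\end{center}

The brane action, its lax form, and its use on derived categories are due to To\"en \cite{to}. Mann and Robalo \cite{mr} rebuilt it with twisted arrow categories for reduced operads which are coherent in the sense of Lurie \cite[\S3.3.1]{ha}, and applied it to Gromov--Witten theory in genus zero. Lurie's coherence includes the nullary case, so their results are not affected by our counterexample. Pourcelot \cite{po} completed their construction and extended it to all coherent $\s$-operads in spaces. These may have many colours, but they are unital and their unary operations are invertible. Kern \cite{keth} obtained lax actions for a class of coloured operads which he calls hapaxunital. To our knowledge these are the most general results so far, and all of them concern operads indexed by rooted trees. Theorem \ref{ti1} removes their hypotheses in that case as well.

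Several ingredients come from elsewhere. The category of graphs is that of Hackney, Robertson and Yau \cite{hry}, and the description of the other graph categories in terms of it is due to Hackney \cite{hac1,hac2}. Our definition of $\Cosp$ is dual to Kern's definition of spans shaped by an algebraic pattern \cite{ke}, which extends work of Barwick and Haugseng (see \cite{hau}). Lemma \ref{lsound} is the soundness condition of \cite{bhs}, and Lemma \ref{ldiag} is a relative form of an argument of \cite{hau,ke}. For ordinary operads, the diagrams on graphs with a marked vertex used below are a form of infinitesimal bimodules, or of functors on the twisted arrow category of \cite{bu}. In that case it is a familiar idea that the shift $\OO(\bullet+1)$ is a free infinitesimal bimodule (compare \cite{hh}).

Derived modular envelopes were introduced by Costello \cite{co}. For the associative operad \cite{co} and the framed little $2$-discs \cite{gi} they have been identified with moduli spaces, and the fibres in Theorem \ref{ti2} can then be seen geometrically. Our proof needs no such identification.

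We compare our action with the earlier ones only at the level of the cospans, and we do not identify their higher coherences. Properads without wheels, stability conditions on maps, and the formality statements of \cite{to} are not treated.

\begin{center}\textbf{Organisation of the paper}\end{center}

Section 1 contains all the combinatorics of graphs. In Section 2 we construct the modular operads of cospans and spans, and classify the normal lax actions by cospans. Section 3 proves Theorem \ref{ti1} and gives examples. Section 4 is about derived categories, and Section 5 is about modular envelopes.

\bigskip

\textbf{Notations and conventions:} $\T$ is an $\s$-topos in the sense of \cite{ht}, not necessarily hypercomplete. We use that colimits in $\T$ are universal, and that $Y\mapsto\T/Y$ sends colimits to limits (descent). Sets and spaces are regarded as constant objects of $\T$. We write $\Map_Y(F,X)$ for the internal hom from $F$ to $X\times Y$ in $\T/Y$, and $\Cat$ for the $\s$-category of possibly large $\s$-categories. All limits, colimits and fibres are taken in the $\s$-categorical sense.

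\section{Graphical preliminaries}

We first recall graphs and modular $\s$-operads. We then study two operations on marked graphs, from which the brane action will be built.

\subsection{Reminders on modular $\s$-operads}

We follow \cite[\S\S1--2]{hry}. A \emph{graph} $G$ consists of a finite set $A$ of arcs with a free involution, a subset $D\subset A$, and a map from $D$ to a finite set $V(G)$ of vertices. All graphs are connected and non-empty. An \emph{edge} is an orbit of the involution. It is \emph{inner} if it is contained in $D$, and is a \emph{leg} otherwise. The boundary of $G$ is $\partial G=A\setminus D$. The graphs without inner edges are called \emph{elementary}. They are the edge $\eta$, which has no vertex, and the corollas $C_n$, with one vertex and $n\geq0$ legs.

An \emph{embedding} $K\to G$ is a map of these data which is injective on vertices and bijective on the arcs at each vertex. It may join two legs of $K$ into one inner edge of $G$. For instance, each vertex $v$ has a star $C_v\to G$, which is a corolla even if there are loops at $v$.

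Given graphs $H_v$ and bijections $\partial H_v\cong\partial C_v$ for $v\in V(G)$, we can substitute each $H_v$ for $v$. The result is a graph $G\{H_v\}$, with one excluded case: when $G$ is a closed cycle of bivalent vertices and every $H_v$ is $\eta$. A morphism $f:G\to G'$ of the category $\UU$ is an isomorphism class of such families $(H_v)$ together with an embedding $G\{H_v\}\to G'$. Morphisms compose by iterated substitution. We call $f$ \emph{active} if this embedding is an isomorphism. By \cite[\S2]{hry}, active morphisms and embeddings form an orthogonal factorisation system on $\UU$. We fix an active morphism $\sigma:C_2\to\eta$.

Let $\Sub(G)$ be the category of embeddings into $G$. For $f:G\to G'$ and $K\in\Sub(G)$, factor $K\to G'$ as an active morphism $K\to f_!K$ followed by an embedding. This makes $\Sub$ a functor $\UU\to\Cat$, and $f_!C_v=H_v$. Let $\el(G)\subset\Sub(G)$ be the full subcategory of elementary graphs. Up to equivalence, its objects are the edges and the vertices of $G$, with one arrow $e\to v$ for each end of $e$ attached to $v$. For $K\in\Sub(G)$ we have $\el(G)_{/K}\simeq\el(K)$.

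\begin{lem}\label{lsound}
Let $f:K\to L$ be active.
\begin{enumerate}
\item For $q\in\el(L)$, let $J_q$ be the category of pairs formed by $p\in\el(K)$ and a morphism $q\to f_!p$ in $\Sub(L)$. Then $J_q$ is weakly contractible.
\item For every functor $F$ from $\el(L)$ to an $\s$-category with finite colimits,
$$\colim_{p\in\el(K)}\ \colim_{q\in\el(f_!p)}F(q)\simeq\colim_{q\in\el(L)}F(q).$$
\end{enumerate}
\end{lem}

\textit{Proof:} Write $L=K\{H_v\}$. If $q$ is a vertex, or an inner edge of some $H_v$, then $J_q$ is a point. Otherwise consider the edges of $K$ sent to $q$, and the vertices $v$ such that $H_v$ is the edge $q$. They form a path $e_0,v_1,e_1,\dots,v_r,e_r$ in $K$. This path does not close up, since that is the excluded substitution. The category $J_q$ has one object for each term of the path. It has one more object for each end of the path attached to a vertex $v$, namely $v$ together with the corresponding leg of $H_v$. Two such objects are distinct even when the two vertices coincide, because the legs differ. Thus $J_q$ is a finite zigzag, which proves (1).

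The left hand side of (2) is the colimit over the Grothendieck construction $I$ of $p\mapsto\el(f_!p)$. An object of the comma category $q\downarrow I$ is a triple $(p,\ q'\to f_!p,\ q\to q')$. The triples with $q\to q'$ invertible form a coreflective subcategory equivalent to $J_q$. So $I\to\el(L)$ is cofinal by (1) and \cite[4.1.3.1]{ht}. \hfill $\Box$

\begin{df}
A \emph{modular $\s$-operad in $\T$} is a presheaf $\OO:\UU^{op}\to\T$ satisfying the Segal condition: $\OO(G)\to\lim_{p\in\el(G)^{op}}\OO(p)$ is an equivalence for every $G$.
\end{df}

There is no condition on $\OO(\eta)$, and completeness is not required. For any presheaf $\OO$ we put $\OO\dd{n}=\OO(C_n)$. If $\partial G$ is numbered from $1$ to $n$, there is an active morphism $C_n\to G$. The image of $x:Y\to\OO(G)$ in $\OO\dd{n}$ is called the \emph{composite} of $x$. For $G=\eta$ it is the identity operation of the colour $x$.

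We will only use a small part of the Segal condition, and isolating it lets us treat all the variants of operads at once. For $w\in V(G)$, let $G^{+w}$ be obtained from $G$ by adding a univalent vertex $c$, joined to $w$ by a new edge. For a corolla $C$ we simply write $C^+$. There are two morphisms
$$\alpha:G\longrightarrow G^{+w},\qquad\beta:C_1\longrightarrow G^{+w}.$$
The first substitutes $C_w^+$ for $w$, and the second is the star of $c$.

\begin{df}\label{dadm}
A presheaf $\OO:\UU^{op}\to\T$ is \emph{admissible} if, for all $G$ and all $w\in V(G)$, the following square is cartesian.
$$\xymatrix{\OO(G^{+w})\ar[r]\ar[d]_-{\alpha^*}&\OO(C_w^+)\ar[d]^-{\alpha^*}\\ \OO(G)\ar[r]&\OO(C_w)}$$
\end{df}

Let $Q$ be an admissible presheaf of sets, and let $\UU_{/Q}$ be the category of pairs $(G,b)$ with $b\in Q(G)$. A \emph{$Q$-operad in $\T$} is a presheaf $\OO$ on $\UU_{/Q}$ such that $\OO(G,b)\simeq\lim_{p}\OO(p,b|_p)$, the limit being over $\el(G)^{op}$. We regard it as a presheaf on $\UU$ by left Kan extension, so that $\OO(G)=\coprod_{b\in Q(G)}\OO(G,b)$.

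\begin{lem}\label{ladm}
Every $Q$-operad is admissible. In particular, taking $Q=*$, every modular $\s$-operad is admissible.
\end{lem}

\textit{Proof:} Fix $b\in Q(G^{+w})$, and use the same letter for its restrictions. Let $R$ be the limit of the $\OO(p,b)$ over all $p\in\el(G)$ other than $w$. Let $\Pi$ be the product of the $\OO(e,b)$ over the legs $e$ of $C_w$. The Segal condition gives
$$\OO(G,b)\simeq R\times_\Pi\OO(C_w,b),\qquad\OO(G^{+w},b)\simeq R\times_\Pi\OO(C_w^+,b).$$
So the square is cartesian for each $b$. We conclude by taking the sum over the set $Q(G^{+w})=Q(G)\times_{Q(C_w)}Q(C_w^+)$. \hfill $\Box$

\bigskip

Here are the standard choices of $Q$. We refer to \cite{hac1,hac2} for the comparison of $\UU_{/Q}$ with the usual indexing categories.
\begin{enumerate}
\item Orientations of the edges give wheeled properads. Genus functions $g:V(G)\to\mathbb{N}$, with $(f^*g)(v)=b_1(H_v)+\sum_{v'\in V(H_v)}g(v')$, give genus graded modular operads. These two presheaves are Segal, hence admissible.
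\item Let $Q(G)$ be a point if $G$ is a tree with non-empty boundary, and empty otherwise. This gives cyclic operads. Allowing all trees gives augmented cyclic operads.
\item Let $Q(G)$ be the set of orientations which make $G$ a rooted tree, so that each vertex has exactly one output. Then $\UU_{/Q}$ is the dendroidal category $\Omega$, and $Q$-operads are coloured $\s$-operads in $\T$.
\end{enumerate}
In (2) and (3) every map $\alpha^*$ is bijective, so $Q$ is admissible. Products of admissible presheaves are admissible, which gives dioperads (oriented trees) and all the graded variants.

\subsection{Marked graphs}

Let $\pi:\WW\to\UU$ be the Grothendieck construction of $G\mapsto\Sub(G)^{op}$. Its objects are the pairs $(G,K)$ with $K\in\Sub(G)$. A morphism $(G,K)\to(G',K')$ consists of a morphism $f:G\to G'$ and a morphism $K'\to f_!K$ in $\Sub(G')$. We call it \emph{tight} if $K'\to f_!K$ is invertible. We have full subcategories
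$$\WW_{v}\subset\WW_{el}\subset\WW,$$
on which $K$ is respectively a corolla and an elementary graph. We write the objects of $\WW_v$ as $(G,w)$, with $w$ a vertex. A morphism $(G,w)\to(G',w')$ is just a morphism $f$ of $\UU$ such that $w'$ is a vertex of $H_w$.

For $(G,K)\in\WW$ we define a graph $G/K$ with a vertex $u$. If $K$ has a vertex, delete from $G$ the inner edges of $K$ and merge the vertices of $K$ into $u$. If $K=\eta$, insert a bivalent vertex $u$ in the edge $K$. In both cases, substituting $K$ for $u$ gives back $G$. This defines a tight morphism
$$\kappa:(G/K,u)\longrightarrow(G,K),$$
which is invertible when $K$ is a corolla.

\begin{lem}\label{lcoll}
The morphisms $\kappa$ exhibit $(G,K)\mapsto(G/K,u)$ as a right adjoint to the inclusion $\WW_v\subset\WW$. This right adjoint preserves tight morphisms.
\end{lem}

\textit{Proof:} A factorisation $K\to L\to G$ by embeddings induces an embedding $L/K\to G/K$ whose image contains $u$. (If $K$ is an edge and another leg of $L$ maps to the same edge of $G$, that leg is sent to the half adjacent to its own vertex.) Conversely, let $\bar L\to G/K$ be an embedding whose image contains $u$. Substituting $K$ for $u$ gives a factorisation $K\to\kappa_!\bar L\to G$. By the description of the collapse, these two constructions are inverse to each other and do not change boundaries.

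A morphism $(Z,w)\to(G,K)$ consists of graphs $H_v$ for $v\in V(Z)$, an embedding $Z\{H_v\}\to G$, and a lift $K\to H_w$. Put $\bar H_w=H_w/K$, and $\bar H_v=H_v$ for $v\neq w$. Then $Z\{\bar H_v\}=Z\{H_v\}/K$ embeds in $G/K$, and $u$ lies in $\bar H_w$. This is a morphism $(Z,w)\to(G/K,u)$. In the other direction, composition with $\kappa$ substitutes $K$ for $u$ in $\bar H_w$ and in $Z\{\bar H_v\}$. By the first paragraph these two operations are inverse bijections, which proves the adjunction.

The same description shows that the morphism $G/K\to G'/K'$ induced by $(G,K)\to(G',K')$ substitutes $(f_!K)/K'$ for $u$. If $K'\cong f_!K$, this graph is a corolla, so the induced morphism is tight. \hfill $\Box$

\begin{lem}\label{lcap}
The rule $\tau(G,w)=(G^{+w},c)$ defines a functor $\tau:\WW_v\to\WW_v$. The morphisms $\alpha$ form a natural transformation $id\Rightarrow\tau$. The morphisms $\beta$ are tight, and form a natural transformation from the constant functor $(C_1,c)$ to $\tau$.
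\end{lem}

\textit{Proof:} Let $f:(G,w)\to(G',w')$ be given by $(H_v)$. Add to $H_w$ a leg at its vertex $w'$, and match this leg with the new edge at $w$. Keep the other $H_v$, and substitute $C_1$ for $c$. Substituting this family into $G^{+w}$ gives $(G\{H_v\})^{+w'}$, which embeds in $(G')^{+w'}$. This defines $\tau(f)$. For $g:(G',w')\to(G'',w'')$, both $\tau(g)\tau(f)$ and $\tau(gf)$ are obtained from $gf$ by adding a leg at $w''$, so they agree. Both $\tau(f)\alpha$ and $\alpha f$ are obtained from $f$ by replacing $H_w$ with $H_w^{+w'}$. Finally $\tau(f)\beta=\beta$, and $\beta$ is tight by definition. \hfill $\Box$

\section{Modular operads of (co)spans}

A \emph{prestack on graphs} is a functor $\XX:(\T\times\UU)^{op}\to\Cat$. It is a \emph{categorical modular $\s$-operad over $\T$} if each $\XX(Y,-)$ satisfies the Segal condition. A presheaf $\OO:\UU^{op}\to\T$ is regarded as the prestack $(Y,G)\mapsto\Map(Y,\OO(G))$.

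We define lax morphisms as in \cite[\S1.1]{to}. Let $\widetilde{\XX}(Y)\to\UU^{op}$ be the cocartesian fibration classified by $\XX(Y,-)$. A \emph{very lax morphism} $a:\XX\to\XX'$ is a functor $\widetilde{\XX}(Y)\to\widetilde{\XX'}(Y)$ over $\UU^{op}$, natural in $Y$. These form an $\s$-category, whose arrows are the transformations over $\UU^{op}$ natural in $Y$. For $f:G\to G'$ and $x\in\XX(Y,G')$, a very lax morphism provides a comparison map
$$f^*a(x)\longrightarrow a(f^*x).$$
We say that $a$ is \emph{lax} if this map is invertible whenever $f$ is an embedding, and \emph{normal lax} if it is also invertible for $f=\sigma$. If it is always invertible, then $a$ is a natural transformation of prestacks, and we call it \emph{non-lax}, or simply a \emph{morphism}. We obtain full subcategories
$$\Hom(\XX,\XX')\subset\Lax(\XX,\XX')$$
of morphisms and of normal lax morphisms.

Let $\CC:\T^{op}\to\Cat$ be a functor whose values have finite colimits, preserved by the transition functors. Put
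$$\Diag_{\CC}(Y,G)=\Fun(\Sub(G),\CC(Y)),$$
where $f$ acts by precomposition with $f_!$. Let $\Cosp_{\CC}(Y,G)$ be the full subcategory of those $F$ for which
\begin{equation}\label{eglue}
\colim_{p\in\el(K)}F(p)\longrightarrow F(K)
\end{equation}
is an equivalence for every $K\in\Sub(G)$.

\begin{lem}\label{lcosp}
The subcategories $\Cosp_{\CC}(Y,G)$ form a sub-prestack of $\Diag_{\CC}$, which is a categorical modular $\s$-operad. Restriction gives $\Cosp_{\CC}(Y,G)\simeq\Fun(\el(G),\CC(Y))$.
\end{lem}

\textit{Proof:} Condition (\ref{eglue}) is preserved by change of $Y$, because the colimit is finite. It is preserved by $f^*$, by Lemma \ref{lsound}(2) applied to $K\to f_!K$. It says that $F$ is left Kan extended from $\el(G)$, which gives the last assertion. The Segal condition follows, since $\el(G)$ is, like any $\s$-category, the colimit of its slices $\el(G)_{/p}\simeq\el(p)$. \hfill $\Box$

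\begin{df}
For $\CC(Y)=\T/Y$ we omit the index, and call $\Cosp$ the \emph{modular operad of cospans}. For $\CC(Y)=(\T/Y)^{op}$ we obtain the \emph{modular operad of spans} $\Spa$. For $X\in\T$, the \emph{duality morphism}
$$\mathbb{D}_X:\Cosp\longrightarrow\Spa$$
is induced by the functors $\Map_Y(-,X):\T/Y\to(\T/Y)^{op}$, which preserve colimits and are natural in $Y$.
\end{df}

An object of $\Cosp(Y,C_n)$ is a cospan $S_1\sqcup\dots\sqcup S_n\to F$ over $Y$. Restricting to rooted trees and fixing all colours to be $S$ gives the operad of cospans over $S$ considered in \cite[\S2]{to}. By descent, $\Cosp$ and $\Diag$ send colimits in $Y$ to limits.

The next lemma reduces condition (\ref{eglue}) to graphs with one inner edge.

\begin{lem}\label{lone}
Let $\OO$ be a presheaf and $\Phi:\OO\to\Diag_{\CC}$ a morphism. Then $\Phi$ factors through $\Cosp_{\CC}$ if and only if
$$\colim_{p\in\el(G)}\Phi(x)(p)\longrightarrow\Phi(x)(G)$$
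is an equivalence for every graph $G$ with exactly one inner edge and every $x:Y\to\OO(G)$.
\end{lem}

\textit{Proof:} The condition is clearly necessary. For the converse it is enough to prove that the displayed map is an equivalence for all $G$, since we can then apply this to the restrictions $x|_K$. We use induction on the number of inner edges. The case of an elementary graph is trivial. Otherwise choose $K\in\Sub(G)$ with exactly one inner edge, and consider $\kappa:G/K\to G$. Each $\kappa_!p$, for $p\in\el(G/K)$, is either elementary or equal to $K$. Lemma \ref{lsound}(2) and the hypothesis give
$$\colim_{q\in\el(G)}\Phi(x)(q)\simeq\colim_{p\in\el(G/K)}\Phi(x)(\kappa_!p)\simeq\colim_{p\in\el(G/K)}\Phi(\kappa^*x)(p).$$
As $G/K$ has fewer inner edges than $G$, the last term is $\Phi(\kappa^*x)(G/K)\simeq\Phi(x)(G)$. \hfill $\Box$

\bigskip

We now classify the actions by cospans of a fixed presheaf $\OO:\UU^{op}\to\T$. Let $\WW'$ be one of $\WW_v$, $\WW_{el}$ and $\WW$. A \emph{diagram on $\WW'$} is a functor $\Phi:(\WW')^{op}\to\T$ with a map to $\OO\pi$. We say that a morphism $(G,K)\to(G',K')$ is \emph{$\Phi$-cartesian} if
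$$\Phi(G',K')\longrightarrow\OO(G')\times_{\OO(G)}\Phi(G,K)$$
is an equivalence. These morphisms are stable under composition. By pasting of pull-backs, if $f$ and $gf$ are $\Phi$-cartesian then so is $g$. A diagram is \emph{cartesian} if all tight morphisms of $\WW'$ are $\Phi$-cartesian. Cartesian diagrams form an $\s$-category $\Cart(\WW')$.

\begin{lem}\label{ldiag}
The $\s$-category of very lax morphisms $\OO\to\Diag$ is equivalent to that of diagrams on $\WW$. A diagram $\Phi$ sends $x:Y\to\OO(G)$ to the functor $K\mapsto Y\times_{\OO(G)}\Phi(G,K)$. Its comparison maps along $f$ are all invertible if and only if all tight morphisms over $f$ are $\Phi$-cartesian.
\end{lem}

\textit{Proof:} We use two results of \cite{ghn}.
\begin{enumerate}
\item[(a)] Let $A\to B$ be the cartesian fibration classified by $F:B^{op}\to\Cat$, and let $C$ be an $\s$-category. Functors over $B$ from $E$ to the cocartesian fibration classified by $\Fun(F(-),C)$ are naturally the same as functors $E\times_BA\to C$ (\cite[\S7]{ghn}, see also \cite[3.2.2.12]{ht}).
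\item[(b)] The free cartesian fibration on a functor $F:I\to B$ is the $\s$-category of pairs $(i,\ b\to F(i))$, projected to $b$ (\cite[\S4]{ghn}).
\end{enumerate}
The functor $\WW^{op}\to\UU^{op}$ is the cartesian fibration classified by $\Sub$. So by (a), a very lax morphism is a functor
$$\widetilde{\OO}(Y)\times_{\UU^{op}}\WW^{op}\longrightarrow\T/Y,$$
natural in $Y$. The source is the $\s$-category of triples $(G,K,\ Y\to\OO(G))$. As $Y$ varies, these form the free cartesian fibration on $\OO\pi:\WW^{op}\to\T$. The targets form the cartesian fibration $\Fun(\Delta^1,\T)\to\T$ which takes the codomain of an arrow. By (b), a very lax morphism is thus a lift of $\OO\pi$ to $\Fun(\Delta^1,\T)$, that is, a diagram. The inverse construction is the stated pull-back. The comparison map for $f:G\to G'$ and $x:Y\to\OO(G')$, evaluated at $K$, is
$$Y\times_{\OO(G')}\Phi(G',f_!K)\longrightarrow Y\times_{\OO(G)}\Phi(G,K).$$
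This gives the last assertion. \hfill $\Box$

\begin{prop}\label{pclass}
For every presheaf $\OO$, restriction of diagrams gives equivalences
$$\xymatrix{\Hom(\OO,\Diag)\simeq\Cart(\WW)\ar[r]^-{\sim}&\Cart(\WW_v)&\Lax(\OO,\Cosp).\ar[l]_-{\sim}}$$
A cartesian diagram $N$ on $\WW_v$ corresponds to the morphism $\Phi$ and to the normal lax morphism $\Lambda$ given by
$$\Phi(G,K)=\OO(G)\times_{\OO(G/K)}N(G/K,u),\qquad\Lambda(G,K)=\colim_{p\in\el(K)}\Phi(G,p).$$
Moreover, $\Lambda$ is non-lax if and only if $\Phi$ factors through $\Cosp$, and in that case $\Lambda\simeq\Phi$.
\end{prop}

\textit{Proof:} The identification $\Hom(\OO,\Diag)\simeq\Cart(\WW)$ is Lemma \ref{ldiag}.

\medskip

\textbf{Step 1:} By Lemma \ref{lcoll}, the formula for $\Phi$ defines a diagram on $\WW$, functorially in $N$. It is cartesian, because collapsing preserves tight morphisms. It restricts to $N$, because $\kappa$ is invertible on $\WW_v$. Conversely, let $\Phi'$ be a cartesian diagram on $\WW$ or on $\WW_{el}$. Since $\kappa$ is tight, it induces a natural equivalence $\Phi'(G,K)\simeq\OO(G)\times_{\OO(G/K)}\Phi'(G/K,u)$. Hence the restrictions
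$$\Cart(\WW)\longrightarrow\Cart(\WW_{el})\longrightarrow\Cart(\WW_v)$$
are equivalences.

\medskip

\textbf{Step 2:} By Lemma \ref{ldiag} and universality of colimits, very lax morphisms $\OO\to\Cosp$ are the diagrams $\Lambda$ on $\WW$ such that $\colim_{p\in\el(K)}\Lambda(G,p)\simeq\Lambda(G,K)$ for all $(G,K)$. Consider the functor
$$\el(K)\longrightarrow(\WW_{el}^{op})_{/(G,K)},\qquad p\mapsto(G,p).$$
An object of its target is a morphism $f:G\to G'$ with an object $q\in\el(f_!K)$. The comma category under this object is the category $J_q$ of Lemma \ref{lsound} for $K\to f_!K$. So the functor is cofinal, and the condition on $\Lambda$ says exactly that $\Lambda$ is left Kan extended from $\WW_{el}^{op}$. Restriction therefore identifies the very lax morphisms $\OO\to\Cosp$ with all diagrams on $\WW_{el}$.

\medskip

\textbf{Step 3:} We check that $\Lambda$ is normal lax if and only if its restriction to $\WW_{el}$ is cartesian. Suppose that it is normal lax. A tight morphism $(G,p)\to(G',p')$ of $\WW_{el}$ fits into a square of tight morphisms
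$$\xymatrix{(p,p)\ar[r]\ar[d]&(p',p')\ar[d]\\ (G,p)\ar[r]&(G',p').}$$
The vertical arrows lie over embeddings. The top one lies over an active morphism between elementary graphs, which is either invertible or isomorphic to $\sigma$. These three arrows are $\Lambda$-cartesian, hence so is the fourth.

Conversely, suppose that the restriction is cartesian. A tight morphism over an embedding has the form $(G,K)\to(G',K)$. It is $\Lambda$-cartesian by universality of the colimit over $\el(K)$. The tight morphisms over $\sigma$ belong to $\WW_{el}$, since every graph embedded in $C_2$ is elementary. So $\Lambda$ is normal lax. Together with Step 1, this proves the equivalences and the formulas.

\medskip

\textbf{Step 4:} There is a canonical map $\Lambda\to\Phi$, which is an equivalence on $\WW_{el}$. It is an equivalence everywhere if and only if $\Phi$ factors through $\Cosp$, and then $\Lambda$ is non-lax. Conversely, if $\Lambda$ is non-lax, then $\Lambda\to\Phi$ is a map in $\Cart(\WW)$, so it is an equivalence by Step 1. \hfill $\Box$

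\section{Adjoint and co-adjoint representations of modular $\s$-operads}

Let $\OO$ be an admissible presheaf and $P\to\OO\dd{1}$ a morphism. Using $\beta^*$ to form the fibre product and $\alpha^*$ to project, we get morphisms
$$E_P\dd{n}:=\OO(C_n^+)\times_{\OO\dd{1}}P\longrightarrow\OO\dd{n}.$$
For a modular $\s$-operad, the Segal condition gives $E_P\dd{n}\simeq\OO\dd{n+1}\times_{\OO(\eta)}P$, as in the introduction. For $x:Y\to\OO(G)$, we let $\Ext(x)\in\T/Y$ be the pull-back of $E_P\dd{n}$ along the composite of $x$. If $e$ is an edge of $G$, then $\Ext(x|_e)$ is the object $S_e$ of the introduction. By Lemma \ref{ladm}, the following theorem contains Theorem \ref{ti1}.

\begin{thm}\label{t1}
Let $\OO:\UU^{op}\to\T$ be admissible, and let $P\to\OO\dd{1}$ be any morphism.
\begin{enumerate}
\item There is a normal lax morphism $ad_P:\OO\to\Cosp$ which sends $x:Y\to\OO\dd{n}$ to the cospan
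$$\coprod_{e}\Ext(x|_e)\longrightarrow\Ext(x),$$
where $e$ runs over the legs of $C_n$. The component indexed by $e$ glues an operation with three legs to the leg $e$ of $x$.
\item The functor $P\mapsto ad_P$ is left adjoint to the functor
$$\Lax(\OO,\Cosp)\longrightarrow\T/\OO\dd{1},\qquad a\mapsto a\dd{1}:=a(C_1,C_1).$$
\item The morphism $ad_P$ is non-lax if and only if the following holds for every graph $G$ with exactly one inner edge $e$, and every $x:Y\to\OO(G)$.
\begin{enumerate}
\item[(S)] If $e$ joins two distinct vertices $v$ and $w$, then
$$\Ext(x|_v)\sqcup_{\Ext(x|_e)}\Ext(x|_w)\longrightarrow\Ext(x)$$
is an equivalence.
\item[(N)] If $e$ is a loop at a vertex $v$, then
$$\coeq\big(\Ext(x|_e)\rightrightarrows\Ext(x|_v)\big)\longrightarrow\Ext(x)$$
is an equivalence.
\end{enumerate}
\end{enumerate}
\end{thm}

The proof has four steps.

\medskip

\textbf{Step 1: the construction.} For $(G,w)\in\WW_v$ put
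$$N_P(G,w)=\OO(G^{+w})\times_{\OO\dd{1}}P,$$
mapping to $\OO(G)$ by $\alpha^*$. By Lemma \ref{lcap} this is a diagram on $\WW_v$, functorial in $P$. Admissibility implies that the morphisms $(C_w,w)\to(G,w)$ are $N_P$-cartesian. A tight morphism $(G,w)\to(G',w')$ restricts to an isomorphism $C_w\cong C_{w'}$, so it is $N_P$-cartesian by pasting. Thus $N_P\in\Cart(\WW_v)$.

Proposition \ref{pclass} turns $N_P$ into a normal lax morphism $ad_P:\OO\to\Cosp$, and into a morphism $\Phi_P:\OO\to\Diag$. Explicitly,
$$\Phi_P(G,K)=\OO(G)\times_{\OO(G/K)}\OO\big((G/K)^{+u}\big)\times_{\OO\dd{1}}P.$$
For $x:Y\to\OO(G)$, the restriction of $\kappa^*x$ to the star of $u$ is the composite of $x|_K$. Since $N_P$ is cartesian, we get
\begin{equation}\label{eext}
\Phi_P(x)(K)\simeq\Ext(x|_K).
\end{equation}
Let $e$ be a leg of $C_n$. The map $\Ext(x|_e)\to\Ext(x)$ is induced by the active morphism $C_n^+\to(C_n/e)^{+u}$. In its target $u$ is trivalent, and the morphism expresses composition along the edge joining $u$ to the vertex of $C_n$. As $ad_P$ and $\Phi_P$ agree on elementary graphs, this proves (1).

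\medskip

\textbf{Step 2: the unit and the counit.} By Proposition \ref{pclass}, assertion (2) says that $F:P\mapsto N_P$ is left adjoint to
$$\ev:\Cart(\WW_v)\longrightarrow\T/\OO\dd{1},\qquad N\mapsto N(C_1,c).$$
Let $N$ be a cartesian diagram. Since $\beta$ is tight and natural, it gives a natural equivalence
$$N(\tau(G,w))\simeq\OO(G^{+w})\times_{\OO\dd{1}}N(C_1,c)=F(\ev N)(G,w).$$
We define $\varepsilon_N$ to be the composite of $F(\ev N)\simeq N\tau$ with $\alpha^*:N\tau\to N$. It is a map of diagrams, natural in $N$.

The graph $C_1^+$ has a bivalent vertex and a univalent one. Substituting $\eta$ for the bivalent vertex gives a morphism $s:\tau(C_1,c)\to(C_1,c)$ with $s\alpha=s\beta=id$. Hence $s^*$ induces a morphism
$$\theta_P:P\longrightarrow\OO(C_1^+)\times_{\OO\dd{1}}P=\ev(FP)$$
over $\OO\dd{1}$, natural in $P$.

\medskip

\textbf{Step 3: the adjunction.} Under the equivalence $\ev F(\ev N)\simeq N(\tau(C_1,c))$, the map $\theta_{\ev N}$ is $s^*$, because $s\beta=id$. Therefore
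$$\ev(\varepsilon_N)\circ\theta_{\ev N}\simeq\alpha^*s^*\simeq id.$$

We next show that $\varepsilon_{FP}\circ F(\theta_P)$ is an equivalence, which can be checked at each $(G,w)$. Let $G^{++}$ be the graph underlying $\tau\tau(G,w)$. It is $G$ with a chain attached at $w$, made of a bivalent vertex $m$ followed by a univalent one. There are two active morphisms $G^{+w}\to G^{++}$. The first, $\alpha'=\alpha_{\tau(G,w)}$, creates $m$ out of the univalent vertex. The second, $\tau(\alpha)$, creates $m$ out of $w$. Let $t:G^{++}\to G^{+w}$ substitute $\eta$ for $m$. Then
$$t\alpha'=id,\qquad t\,\tau(\beta)=\beta s,\qquad t\,\tau(\alpha)=id.$$
The equivalence
$$(FP)(\tau(G,w))=\OO(G^{++})\times_{\OO\dd{1}}P\ \simeq\ F(\ev FP)(G,w)$$
has components $(\alpha')^*$ and $\tau(\beta)^*$. So the first two identities identify $F(\theta_P)$ with $t^*$. The map $\varepsilon_{FP}$ is identified with $\tau(\alpha)^*$, and the third identity shows that the composite is the identity.

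Now consider the maps
$$\Map(FP,N)\rightleftarrows\Map(P,\ev N),\qquad\varphi\mapsto\ev(\varphi)\,\theta_P,\qquad\psi\mapsto\varepsilon_N\,F(\psi).$$
By naturality, their two composites are precomposition with $\varepsilon_{FP}F(\theta_P)$ and postcomposition with $\ev(\varepsilon_N)\theta_{\ev N}$. Both composites are equivalences, hence so are both maps. This proves (2).

\medskip

\textbf{Step 4: the criterion.} By Proposition \ref{pclass}, $ad_P$ is non-lax if and only if $\Phi_P$ factors through $\Cosp$. By Lemma \ref{lone} and (\ref{eext}), this means that
$$\colim_{p\in\el(G)}\Ext(x|_p)\longrightarrow\Ext(x)$$
is an equivalence whenever $G$ has one inner edge. Each leg of such a graph is the source of exactly one non-identity arrow of $\el(G)$. So the vertices and the inner edge form a cofinal subcategory, and the colimit is the push-out in (S) or the coequaliser in (N). \hfill $\Box$

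\bigskip

We extend the terminology of \cite{to} as follows.

\begin{df}\label{dconf}
We call $ad_P$ the \emph{adjoint representation}, or \emph{brane action}, of the pair $(\OO,P)$. For $X\in\T$, the \emph{co-adjoint representation} is
$$ad_P^X=\mathbb{D}_X\circ ad_P:\OO\longrightarrow\Spa.$$
The pair is \emph{of configuration type} if (S) and (N) hold. It is \emph{of configuration type relative to $X$} if the maps in (S) and (N) are inverted by $\Map_Y(-,X)$.
\end{df}

\begin{prop}\label{pdual}
If $(\OO,P)$ is of configuration type relative to $X$, then $ad_P^X$ is non-lax.
\end{prop}

\textit{Proof:} The functors $\Map_Y(-,X)$ also define a morphism $\mathbb{D}_X:\Diag\to\Diag_{\CC}$, where $\CC(Y)=(\T/Y)^{op}$. By Lemma \ref{lone}, the morphism $\mathbb{D}_X\Phi_P$ factors through $\Spa$. The map $\mathbb{D}_X\,ad_P\to\mathbb{D}_X\Phi_P$ is an equivalence on elementary graphs, and both sides satisfy (\ref{eglue}). So it is an equivalence. \hfill $\Box$

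\bigskip

\textbf{Ordinary operads:} Let $\OO$ be a one-coloured $\s$-operad in $\T$ with $\OO(0)\simeq\OO(1)\simeq *$, and take $P=*$. Restrict $ad_P$ to rooted trees. It sends the colour to $\OO(2)$, and the universal operation of arity $n$ to the cospan
$$\xymatrix{\displaystyle\coprod_n\OO(n)\times\OO(2)\ar[r]&\OO(n+1)&\OO(2)\times\OO(n)\ar[l]}$$
over $\OO(n)$. Condition (N) is empty. Condition (S) says that the square
\begin{equation}\label{esq}
\vcenter{\xymatrix{\OO(n+1)\times\OO(m)\displaystyle\coprod_{\OO(2)\times\OO(n)\times\OO(m)}\OO(n)\times\OO(m+1)\ar[r]\ar[d]&\OO(n+m)\ar[d]\\ \OO(n)\times\OO(m)\ar[r]&\OO(n+m-1)}}
\end{equation}
is cartesian for all $n\geq0$ and $m\geq1$.

The freedom in $P$ accounts for the two notions of extension found in the literature. Consider a unital one-coloured operad in spaces whose unary operations form a group $\Gamma$, presented as a complete Segal presheaf. Its space of caps is $B\Gamma$. For $P=*$ we get the fibres of $\OO(n+1)\to\OO(n)$. For $P=B\Gamma$ we get their homotopy quotients by $\Gamma$, which are Lurie's spaces of extensions by \cite{po}.

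\medskip

\textbf{Stable curves:} Let $\T$ be the $\s$-topos of derived stacks. Take $\OO(\eta)=*$ and $\OO\dd{n}=\coprod_g\overline{\MM}_{g,n}$, where $\overline{\MM}_{g,n}$ stands for a point when $2g-2+n\leq0$. Composition is gluing followed by stabilisation. Take $P=\overline{\MM}_{0,1}$. Closing a leg with this cap forgets a marked point, and in the stable range $\overline{\MM}_{g,n+1}\to\overline{\MM}_{g,n}$ is the universal curve \cite{kn}. We obtain a lax action, in all genera, on the point $\overline{\MM}_{0,3}$. The cospan of a stable curve is the inclusion of its marked points.

\medskip

The hypotheses in Theorem \ref{t1}(3) are really needed, as the next two examples show.

\begin{prop}\label{pex}
Let $\T$ be the $\s$-topos of spaces, and take $P=*$.
\begin{enumerate}
\item The terminal modular operad satisfies (S) but not (N).
\item There is an operad in sets with $\OO(0)=\OO(1)=*$ for which the square (\ref{esq}) is cartesian for all $n,m\geq1$, but which has no non-lax action on $\OO(2)$ with binary cospan $\OO(3)$ as above. In particular, the case $n=0$ must be added to the conditions of \cite[Thm.~0.1, Prop.~3.5]{to}.
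\end{enumerate}
\end{prop}

\textit{Proof:} In (1) every space of extensions is a point. The push-out in (S) is then a point, and the coequaliser in (N) is a circle.

For (2), take the operad describing a commutative binary product with a unit, and no associativity. For $n\geq1$, $\OO(n)$ is the set of rooted non-planar binary trees with $n$ labelled leaves, and composition with the unit deletes a leaf. An extension of a tree $t$ is a choice of an edge on which to graft the new leaf. So $\Ext(t)$ is the set of the $2n-1$ edges of $t$. The object $\OO(2)$ is a point, and its maps to $\Ext(t)$ select the leaves and the root. When two trees are grafted, their sets of edges are glued along one element. Thus (\ref{esq}) is cartesian for $n,m\geq1$.

The binary cospan has three points, one for each of its three boundary maps. Composing it with any nullary cospan $*\to Z$ gives a cospan with apex $Z\sqcup*\sqcup*$. In a non-lax action this composite would be the identity cospan, whose apex is a point. \hfill $\Box$

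\section{Kernels on the space of branes}

Let $\D$ be a functor from $\T^{op}$ to symmetric monoidal $\s$-categories. Let $\EE$ be a class of morphisms of $\T$ with the following two properties.
\begin{enumerate}
\item It contains the equivalences, and is stable under composition, base change and formation of diagonals.
\item For $\rho\in\EE$, the functor $\rho^*$ has a right adjoint $\rho_*$, which commutes with arbitrary base change and satisfies the projection formula.
\end{enumerate}
The basic example is the $\s$-topos of derived stacks, with $\D$ the quasi-coherent derived category. Here $\EE$ can be the class of morphisms representable by quasi-compact and quasi-separated derived algebraic spaces (see \cite[\S3.4.2, \S6.3.4]{sag}).

By (1), the full subcategory $\EE/Y\subset\T/Y$ is stable under finite limits, and all its morphisms belong to $\EE$. Taking $\CC(Y)=(\EE/Y)^{op}$ in Lemma \ref{lcosp} gives a full sub-operad $\Spa_{\EE}\subset\Spa$. By (2), we have the following K\"unneth formula. If $\rho_i:Z_i\to W$ are finitely many morphisms in $\EE$, with fibre product $\rho:Z\to W$, and $k_i\in\D(Z_i)$, then the canonical map
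\begin{equation}\label{ekun}
\bigotimes_i(\rho_i)_*k_i\longrightarrow\rho_*\Big(\bigotimes_ik_i|_Z\Big)
\end{equation}
is an equivalence. We construct the operad of kernels in two steps.

\medskip

\textbf{Spans with coefficients:} Let $\mathcal{Z}\to(\T\times\UU)^{op}$ be the cocartesian fibration classified by $\Spa_{\EE}$. Its objects are triples $(Y,G,Z)$, where $Z:\Sub(G)^{op}\to\EE/Y$. The rule $G\mapsto V(G)_+$ is a functor from $\UU^{op}$ to finite pointed sets: a morphism given by $(H_v)$ sends the vertices of $H_v$ to $v$, and the remaining vertices to the base point. Along this functor, the category of pointed sets with a chosen non-base element pulls back to $\WW_v^{op}$.

By (a) in the proof of Lemma \ref{ldiag}, we have an evaluation functor
$$\mathcal{Z}\times_{\UU^{op}}\WW_v^{op}\longrightarrow\T^{op},\qquad(Y,G,Z,w)\mapsto Z(w).$$
By the definition of the cocartesian $\s$-operad $(\T^{op})^{\sqcup}$ \cite[2.4.3.1]{ha}, this is a functor $\mathcal{Z}\to(\T^{op})^{\sqcup}$. By \cite[2.4.3.18]{ha}, $\D$ defines a cocartesian fibration over $(\T^{op})^{\sqcup}$. Its fibre over $(Z_1,\dots,Z_r)$ is $\prod_i\D(Z_i)$, and its transition functors are tensor products of pull-backs. The unit objects form a cocartesian section.

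Pulling this fibration back to $\mathcal{Z}$, we get a prestack $\Spa_{\EE}^{\D}$ and a morphism $\Spa_{\EE}\to\Spa_{\EE}^{\D}$. An object over $(Y,G)$ is a pair $(Z,k)$, where $Z\in\Spa_{\EE}(Y,G)$ and $k_v\in\D(Z(v))$ for each vertex $v$. An arrow $(Z,k)\to(Z',k')$ is a map of diagrams $g:Z'\to Z$ together with maps $g^*k_v\to k'_v$. A morphism of graphs $f$, given by $(H_v)$, acts on the coefficients by
$$(f^*k)_v=\bigotimes_{v'\in V(H_v)}k_{v'}|_{Z(H_v)}.$$
The Segal condition for $\Spa_{\EE}^{\D}$ follows from the one for $\Spa_{\EE}$, since the coefficients form a product over the vertices.

\medskip

\textbf{Kernels:} For $Z\in\Spa_{\EE}(Y,G)$, let $\bar Z$ have the same values on edges, and let $\bar Z(v)$ be the product over $Y$ of the $Z(e)$, for $e$ a leg of $C_v$. There are canonical maps $\rho_v:Z(v)\to\bar Z(v)$. Let
$$\Ker_{\D}(Y,G)\subset\Spa_{\EE}^{\D}(Y,G)$$
be the full subcategory on which every $\rho_v$ is invertible. So an object of $\Ker_{\D}(Y,C_n)$ consists of $Z_1,\dots,Z_n\in\EE/Y$ and a kernel in $\D(Z_1\times_Y\dots\times_YZ_n)$. A map of diagrams $Z\to\bar Z'$ is determined by its values on edges. It follows that the inclusion has a right adjoint
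$$R(Z,k)=\big(\bar Z,\ ((\rho_v)_*k_v)_v\big).$$

\begin{lem}\label{lker}
The $\s$-categories $\Ker_{\D}(Y,G)$ form a categorical modular $\s$-operad, in such a way that $R:\Spa_{\EE}^{\D}\to\Ker_{\D}$ is a morphism. Its composition is the convolution of kernels.
\end{lem}

\textit{Proof:} The functor $R$ has a fully faithful left adjoint, so it is the localisation at the arrows it inverts. Localisation is functorial in pairs formed by an $\s$-category and a class of arrows. It is thus enough to show that the transition functors of $\Spa_{\EE}^{\D}$ preserve these arrows. By two-out-of-three, we only need to consider the counits $R(Z,k)\to(Z,k)$.

For a change of $Y$ this is the base change formula. Now consider a morphism of graphs, and let $H=H_v$ be one of the graphs it substitutes. The object $\bar Z(H)$ is the product over $Y$ of the $Z(e)$, for all edges $e$ of $H$. The map $\rho_H:Z(H)\to\bar Z(H)$ is the fibre product of the base changes of the $\rho_{v'}$, for $v'\in V(H)$. By base change and (\ref{ekun}), the map
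$$\bigotimes_{v'\in V(H)}\big((\rho_{v'})_*k_{v'}\big)\big|_{\bar Z(H)}\longrightarrow(\rho_H)_*\Big(\bigotimes_{v'\in V(H)}k_{v'}|_{Z(H)}\Big)$$
is an equivalence. Pushing forward to the product indexed by $\partial H$ shows that $R$ inverts the image of the counit.

Composition along $H$ in $\Ker_{\D}$ is therefore given by pulling the kernels back to $\bar Z(H)$, tensoring them, and pushing forward along the factors indexed by the inner edges. This is convolution. Restriction along an embedding preserves the subcategories $\Ker_{\D}$, and these are defined by one condition at each vertex. So the Segal condition is inherited. \hfill $\Box$

\begin{cor}\label{c1}
Let $\OO$ be admissible, $P\to\OO\dd{1}$ a morphism and $X\in\T$. Assume that
$$\Map_{\OO\dd{n}}(E_P\dd{n},X)\longrightarrow\OO\dd{n}$$
belongs to $\EE$ for all $n$. Then there is a normal lax morphism
$$B:\OO\longrightarrow\Ker_{\D}.$$
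It sends $x:Y\to\OO\dd{n}$ to the objects $Z_i=\Map_Y(\Ext(x|_{e_i}),X)$, together with the kernel $\rho_*\mathbf{1}$, where
$$\rho:\Map_Y(\Ext(x),X)\longrightarrow Z_1\times_Y\dots\times_YZ_n$$
is the restriction map. If $(\OO,P)$ is of configuration type relative to $X$, then $B$ is non-lax.
\end{cor}

\textit{Proof:} Every $\Ext(x|_p)$, with $p$ elementary, is a pull-back of some $E_P\dd{n}$. So $ad_P^X$ factors through $\Spa_{\EE}$. We let $B$ be its composite with the morphisms $\Spa_{\EE}\to\Spa_{\EE}^{\D}\to\Ker_{\D}$. The last assertion is Proposition \ref{pdual}. \hfill $\Box$

\bigskip

Choose one leg as an output. By the projection formula, the integral transform with kernel $\rho_*\mathbf{1}$ is the pull-back from the inputs to $\Map_Y(\Ext(x),X)$, followed by the push-forward to the output. For rooted trees these are the functors of \cite[Cor.~4.3]{to}.

In the basic example, the assumption of the corollary holds when $X$ is a quasi-compact and quasi-separated derived algebraic space, and $(\OO,P)$ is a pair in spaces whose spaces of extensions are finite complexes. Indeed, $\Map(\Ext(x),X)$ is then a finite limit of copies of $X$, and belonging to $\EE$ is local on the base.

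\section{An application: modular envelopes}

Let $h_G$ be the presheaf represented by $G$, and put $Sc(G)=\colim_{p\in\el(G)}h_p$. Modular $\s$-operads are the objects of $\Fun(\UU^{op},\T)$ which are local for the morphisms
\begin{equation}\label{egen}
Y\times Sc(G)\longrightarrow Y\times h_G,
\end{equation}
where $Y$ runs over a set of objects generating $\T$ under colimits. So every presheaf $\OO$ has a universal morphism $\iota:\OO\to\MM$ to a modular $\s$-operad. It belongs to the strongly saturated class generated by the morphisms (\ref{egen}), by \cite[5.5.4.15]{ht}. We call $\MM$ the \emph{modular envelope} of $\OO$. On $Q$-operads, this construction is left adjoint to the restriction of modular $\s$-operads to $\UU_{/Q}$. For cyclic operads it is the $\s$-categorical form of Costello's construction \cite{co}.

\begin{thm}\label{t2}
Let $\OO$ be admissible, and suppose that $(\OO,P)$ is of configuration type. Let $\iota:\OO\to\MM$ be the modular envelope, and regard $P$ as lying over $\MM\dd{1}$.
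\begin{enumerate}
\item The pair $(\MM,P)$ is of configuration type.
\item For $x:Y\to\OO(G)$, the canonical map $\Ext_{\OO}(x)\to\Ext_{\MM}(\iota x)$ is an equivalence.
\item Let $G$ be any graph, let $(x_p):Y\to\lim_{p}\OO(p)$ be a decoration of its edges and vertices, and let $x:Y\to\MM(G)$ be its image. Then
$$\Ext_{\MM}(x)\simeq\colim_{p\in\el(G)}\Ext_{\OO}(x_p).$$
\end{enumerate}
\end{thm}

\textit{Proof:} The non-lax action of $\OO$ extends to some non-lax action of $\MM$ for formal reasons. We have to show that this extension is the brane action of $\MM$, and we do so by checking the universal property.

\medskip

\textbf{Step 1:} Let $\XX$ be $\Diag$ or $\Cosp$, and let $N$ be a presheaf. By the Yoneda lemma in the variable $Y$, $\Hom(N,\XX)$ is the end over $G$ of $\XX(N(G),G)$. By descent, $\Hom(-,\XX)$ therefore sends colimits of presheaves to limits, and
$$\Hom(Y\times h_G,\XX)\simeq\XX(Y,G).$$
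Since $\Cosp$ is Segal, $\Hom(-,\Cosp)$ inverts the morphisms (\ref{egen}), and so it inverts $\iota$. By assumption, the morphism $\Phi_P^{\OO}:\OO\to\Diag$ of \S3 factors through $\Cosp$. Hence there is a morphism $\Psi:\MM\to\Cosp$ with $\iota^*\Psi\simeq\Phi_P^{\OO}$.

\medskip

\textbf{Step 2:} We claim that for every morphism $\Phi:\MM\to\Diag$, restriction gives an equivalence
\begin{equation}\label{eres}
\Map(\Psi,\Phi)\simeq\Map(\iota^*\Psi,\iota^*\Phi).
\end{equation}
For a presheaf $N$ over $\MM$, let $\mu(N)$ be the space of maps from $\Psi|_N$ to $\Phi|_N$ in $\Hom(N,\Diag)$. This space is small by Lemma \ref{ldiag}, and $\mu$ sends colimits to limits by Step 1. So $\mu$ is represented by a presheaf $\MM'\to\MM$ \cite[5.5.2.2]{ht}.

Let $x:Y\times h_G\to\MM$. Then $\mu(Y\times h_G)$ is the space of maps $\Psi(x)\to\Phi(x)$ of functors on $\Sub(G)$. For $p$ elementary we have $\Sub(p)=\el(p)$, so $\mu(Y\times Sc(G))$ is the space of maps between the restrictions of these two functors to $\el(G)$. The two spaces agree, because $\Psi(x)$ is left Kan extended from $\el(G)$.

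Thus $\MM'\to\MM$ is right orthogonal to the morphisms (\ref{egen}). As $\MM$ is a modular $\s$-operad, so is $\MM'$. The universal property of $\iota$ now gives
$$\Map_{/\MM}(\MM,\MM')\simeq\Map_{/\MM}(\OO,\MM'),$$
which is (\ref{eres}).

\medskip

\textbf{Step 3:} Both $\OO$ and $\MM$ are admissible. We apply Theorem \ref{t1}(2) to each of them, through the equivalences of Proposition \ref{pclass}. Together with (\ref{eres}), this gives equivalences, natural in $\Phi\in\Hom(\MM,\Diag)$,
\begin{align*}
\Map(\Psi,\Phi)&\simeq\Map(\Phi_P^{\OO},\iota^*\Phi)\\
&\simeq\Map_{/\OO\dd{1}}\big(P,\ \OO\dd{1}\times_{\MM\dd{1}}\Phi(C_1,C_1)\big)\\
&\simeq\Map_{/\MM\dd{1}}\big(P,\ \Phi(C_1,C_1)\big)\\
&\simeq\Map(\Phi_P^{\MM},\Phi).
\end{align*}
By the Yoneda lemma, $\Psi\simeq\Phi_P^{\MM}$. So $\Phi_P^{\MM}$ factors through $\Cosp$, which is (1).

Restricting to $\OO$ gives an equivalence $\Phi_P^{\OO}\simeq\iota^*\Phi_P^{\MM}$, which by construction is compatible with the units $\theta_P$. The canonical map induced by $\iota$ is compatible with the units too. By Theorem \ref{t1}(2) the two maps agree, which proves (2). Finally, (1) gives $\Ext_{\MM}(x)\simeq\colim_p\Ext_{\MM}(x|_p)$, and (3) follows from (2). \hfill $\Box$

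\bigskip

A cyclic operad is of configuration type as soon as its underlying operad is, for the same $P$. Indeed (N) is empty, and each instance of (S) becomes an instance for the underlying operad once a leg is chosen as the root. So the hypothesis of Theorem \ref{t2} only involves rooted trees, while its conclusion holds in all genera. We give two examples, both with $P=*$.

\medskip

\textbf{The commutative operad:} Here $\OO(G)$ is a point for every tree with non-empty boundary. All spaces of extensions are points, so (S) holds. Let $x\in\MM\dd{n}$ be the composite along a graph $G\neq C_0$. By Theorem \ref{t2}(3), the fibre of $\MM\dd{n+1}\times_{\MM(\eta)}P\to\MM\dd{n}$ over $x$ is the classifying space of $\el(G)$. This is the topological graph $G$.

\medskip

\textbf{The associative operad:} Here $\OO\dd{n}$ is the set of cyclic orders on $n\geq1$ legs. The extensions of a cyclic order are its $n$ angles, and those of an identity are the two sides of the edge. When two corollas are glued, each side of the inner edge joins an angle of one to an angle of the other. At least one of the corollas has two or more legs, so these two identifications create no cycle. They produce exactly the angles of the composite, and (S) holds.

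A decoration of a graph $G\neq C_0$ is a ribbon structure. The colimit in Theorem \ref{t2}(3) has one point for each angle, and one interval for each side of each inner edge. The fibre over a ribbon graph is therefore the boundary of its thickening, with the ends of the legs removed.

\medskip

We finish by combining the theorem with the operations of \S4.

\begin{cor}
Let $(\OO,P)$ be a cyclic $\s$-operad in spaces with a family of caps. Assume that it is of configuration type, and that its spaces of extensions are finite complexes. Let $X$ be a quasi-compact and quasi-separated derived algebraic space. Then the brane operations of the modular envelope define a non-lax morphism
$$B:\MM\longrightarrow\Ker_{\D},$$
where $\D$ is the quasi-coherent derived category.
\end{cor}

\textit{Proof:} Consider the components of the spaces $\MM(G)$ on which $\Ext_{\MM}(x|_K)$ is a finite complex for all $K$. They form a sub-presheaf of $\MM$. It is Segal by Theorem \ref{t2}(1), and it contains the image of $\OO$ by Theorem \ref{t2}(2). By the universal property of $\MM$, it is all of $\MM$. The functor from spaces to derived stacks preserves finite limits and colimits, so it preserves the Segal condition and the configuration type. Corollary \ref{c1} now applies, by the remark which ends \S4. \hfill $\Box$

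\end{document}
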